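\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}

\title{Radial divergence in the infinite-dimensional polydisc:\\ a short proof by M\"obius maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun, Lu, and Zu proved that a bounded analytic function on the infinite-dimensional polydisc can miss its boundary values almost everywhere along radius vectors with non-increasing components, even when these vectors are fixed in advance. This settled two questions of Aleman, Olsen, and Saksman. We give a short proof of both counterexample theorems. It uses a M\"obius map composed with a product of M\"obius maps, and the fact that many random points on the circle are likely to leave no large gap. The function obtained is inner. We also prove the accompanying convergence theorem, with the same constant, by a direct induction.
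\end{abstract}

\section{Introduction}

By Fatou's theorem \cite{Fatou}, a bounded analytic function of one variable tends to its boundary value along almost every radius. With infinitely many variables there is one radius for each coordinate, and the outcome depends on how these radii tend to $1$. Aleman, Olsen, and Saksman \cite{AOS} proved almost-everywhere convergence along $(r,r^2,r^3,\ldots)$ and related curves, and showed in their Theorem~4 that it fails for unrestricted radii. Their Question~2 asks for a counterexample whose radius vectors are ordered,
\[
 r_1\ge r_2\ge\cdots,
\]
and their Question~3 asks for one in which, moreover, the same vectors serve for all boundary points.

Sun, Lu, and Zu \cite[Theorems 2.1 and 3.2]{SLZ} found both counterexamples. Their function is built from blocks of variables, and the logarithm of its modulus is minus a weighted sum of Poisson kernels. They maximize each kernel along radii and obtain a logarithmic gain in the mean of each block. A variance estimate and a balanced choice of parameters turn this gain into almost-everywhere divergence. For Question~3 they then discretize the maximizing radii. That the boundary values are nonzero is deduced from the log-integrability theorem of \cite{AOS}.

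We prove the same two theorems by another mechanism. Let $a<1$ be close to $1$, and put
\begin{equation}\label{eq:G}
 b(w)=\frac{a-w}{1-aw},\qquad
 G(z_0,\ldots,z_L)=b\bigl(z_0\,b(z_1)\cdots b(z_L)\bigr).
\end{equation}
The map $b$ interchanges $0$ and $a$. Thus $G(0)=a$ is close to $1$, which allows us to multiply infinitely many such functions. At a typical point of the torus, if $L$ is large, one factor $b(z_j)$ is almost equal to the whole product inside the parentheses, so the other factors multiply to almost $1$. Moving the single variable $z_j$ to $0$ brings the product close to $a$, and hence brings $G$ close to $0$.

This observation replaces the optimization, the mean and variance estimates, and the balancing of parameters; see Section~2. Each block needs only $L$ radius vectors, so Question~3 requires no discretization; see Section~3. The resulting function has boundary values of modulus $1$, which is a stronger conclusion and makes the log-integrability theorem unnecessary.

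It is also shown in \cite{SLZ} that convergence does hold along a fixed sequence of radius vectors in which each coordinate increases to $1$. The proof there uses the martingale dilation of Rota and Doob \cite{Rota,Doob}. To cover this result as well, we prove it in Section~3 by an induction on the group itself, with neither a dilation nor an appeal to Doob's inequality. This part is a direct version of the known argument. Its auxiliary function comes from Burkholder's proof of Doob's inequality \cite{Burkholder}; see also \cite{ABPST}.

Some features of the counterexample are likewise borrowed. Multiplying functions of disjoint blocks of variables is the scheme of \cite{AOS}. We follow \cite{SLZ} in substituting rapidly decreasing powers to order the radii, and in the way the radii of the blocks are assembled into an approach. Setting a variable equal to $0$ amounts to integrating it out, so the construction is akin to Dieudonn\'e's example of a divergent martingale indexed by finite sets of coordinates \cite{Dieudonne}; see also \cite{ZK}. The $L^2$ argument for the infinite product is the classical one for Blaschke products; see \cite{CP} for the polydisc. We have not found the function \eqref{eq:G} used for this purpose before.

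We use the following notation. The unit disc and circle are $\D$ and $\T$, and every torus carries its normalized Haar measure, written $m_\infty$ on $\T^\infty$. Operations on vectors are coordinatewise, so that $r\zeta=(r_n\zeta_n)_n$. The space $H^p(\T^\infty)$ consists of the $L^p$ functions whose Fourier coefficients vanish at every multi-index with a negative entry. Put $X_p=\ell^2$ for $1\le p<\infty$ and $X_\infty=c_0$. An element of $H^p(\T^\infty)$ has a holomorphic extension to $X_p\cap\D^\infty$ whose Taylor coefficients are its Fourier coefficients \cite[Chapters 5 and 13]{DGMS}. We write $f$ for the extension and $f^*$ for the boundary function. At a finitely supported point $z\in\D^\infty$ the extension is the ordinary Poisson integral
\begin{equation}\label{eq:poisson}
 f(z)=\int_{\T^\infty}f^*(\zeta)\prod_n\frac{1-|z_n|^2}{|\zeta_n-z_n|^2}\,dm_\infty(\zeta),
\end{equation}
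whose kernel is bounded.

\section{Question 2: an inner function and a point-dependent approach}

This section proves Theorem~2.1 of \cite{SLZ}, with the conclusion $f^*\ne0$ improved to $|f^*|=1$.

\begin{theorem}\label{thm:q2}
There are $f\in H^\infty(\T^\infty)$ with $|f^*|=1$ almost everywhere and Borel maps $r^{(s)}:\T^\infty\to c_0\cap[0,1)^\infty$, $s\ge1$, such that
\begin{enumerate}[label=\rm(\arabic*)]
\item $r^{(s)}_1(\zeta)\ge r^{(s)}_2(\zeta)\ge\cdots$ for all $s$ and $\zeta$;
\item $r^{(1)}_n(\zeta)\le r^{(2)}_n(\zeta)\le\cdots$ and $\lim_s r^{(s)}_n(\zeta)=1$ for all $n$ and $\zeta$;
\item $\lim_s f\bigl(r^{(s)}(\zeta)\zeta\bigr)=0$ for almost every $\zeta$.
\end{enumerate}
\end{theorem}

We first show that $G$ can usually be made small by setting one variable equal to $0$. We then imitate this operation with ordered radii, and finally multiply the blocks together.

\subsection{Construction of one block}

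Fix $0<\varepsilon<1$, put $a=1-\varepsilon$, and define $b$ and $G$ by \eqref{eq:G}. The map $b$ sends $\overline\D$ onto $\overline\D$ and $\T$ onto $\T$. Hence $G$ is holomorphic near $\overline\D^{L+1}$, is bounded by $1$ on $\overline\D^{L+1}$, has modulus $1$ on $\T^{L+1}$, and satisfies $G(0)=1-\varepsilon$. For $\omega\in\T^{L+1}$, let $\omega^{[j]}$ be the point obtained by replacing $\omega_j$ with $0$.

\begin{lemma}\label{lem:block}
If $L$ is large enough, then $\min_{1\le j\le L}|G(\omega^{[j]})|<\varepsilon$ for all $\omega\in\T^{L+1}$ outside a set of measure less than $\varepsilon$.
\end{lemma}

\begin{proof}
Put $W=\omega_0b(\omega_1)\cdots b(\omega_L)\in\T$. Since $b(0)=a$ and $|b(w)|\le|a-w|/\varepsilon$ on $\overline\D$,
\[
 |G(\omega^{[j]})|=\left|b\!\left(\frac{aW}{b(\omega_j)}\right)\right|
 \le\frac{|b(\omega_j)-W|}{\varepsilon}.
\]
Divide $\T$ into $M$ equal arcs whose images under $b$ have diameter less than $\varepsilon^2$; here $M$ depends only on $\varepsilon$. One of these images contains $W$. So if every arc contains one of $\omega_1,\ldots,\omega_L$, then $|b(\omega_j)-W|<\varepsilon^2$ for some $j$. The set of $\omega$ for which some arc is missed has measure at most $M(1-1/M)^L$, and this tends to $0$ as $L\to\infty$.
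\end{proof}

\subsection{Ordering of the radii}

Fix $L$ as in Lemma~\ref{lem:block}. For an integer $Q\ge2$, put
\[
 q_n=Q^{2(L-n)}\quad(0\le n\le L),\qquad
 t_n=\exp\bigl(-Q^{2(n-L)-1}\bigr)\quad(0\le n\le L+1).
\]
Then $1>t_0>\cdots>t_{L+1}>0$, and
\begin{equation}\label{eq:powers}
 t_n^{\,q_n}=e^{-1/Q},\qquad t_{n+1}^{\,q_n}=e^{-Q}.
\end{equation}
For $1\le j\le L$, let $\rho^j$ be the vector $(t_0,\ldots,t_L)$ with the entry $t_j$ lowered to $t_{j+1}$. Its components are still non-increasing. Define
\[
 B(z_0,\ldots,z_L)=G(z_0^{q_0},\ldots,z_L^{q_L}).
\]
The four properties of $G$ listed before Lemma~\ref{lem:block} pass to $B$.

\begin{lemma}\label{lem:order}
If $Q$ is large enough, then $\min_{1\le j\le L}|B(\rho^j\zeta)|<2\varepsilon$ for all $\zeta\in\T^{L+1}$ outside a set of measure less than $\varepsilon$.
\end{lemma}

\begin{proof}
Put $\omega=(\zeta_0^{q_0},\ldots,\zeta_L^{q_L})$. By \eqref{eq:powers}, $B(\rho^j\zeta)$ is the value of $G$ at a point within $1/Q$ of $\omega^{[j]}$ in each coordinate. As $G$ is uniformly continuous on $\overline\D^{L+1}$ and does not depend on $Q$, for large $Q$ we have $|B(\rho^j\zeta)-G(\omega^{[j]})|<\varepsilon$ for all $j$ and $\zeta$. The map $\zeta\mapsto\omega$ preserves Haar measure, so Lemma~\ref{lem:block} applies.
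\end{proof}

\subsection{Construction of the function and the approach}

\begin{proof}[Proof of Theorem~\ref{thm:q2}]
For $k\ge1$, let $L_k$, $B_k$, and $\rho^{k,j}$ be given by the two lemmas with $\varepsilon=2^{-k}$. Split the variables into consecutive blocks $z_{(1)},z_{(2)},\ldots$ of lengths $L_1+1,L_2+1,\ldots$, and put $F_N(z)=\prod_{k\le N}B_k(z_{(k)})$. On the torus the factors have modulus $1$, depend on disjoint sets of variables, and have means $B_k(0)=1-2^{-k}$. Hence, for $N'>N$,
\[
 \|F_{N'}-F_N\|_2^2=2-2\prod_{N<k\le N'}(1-2^{-k})\le2^{1-N}.
\]
So $F_N$ converges in $H^2(\T^\infty)$ to some $f^*$. This limit has modulus $1$ almost everywhere, and in particular belongs to $H^\infty(\T^\infty)$. For finitely supported $z\in\D^\infty$, formula \eqref{eq:poisson} gives $f(z)=\lim_NF_N(z)$, and therefore
\begin{equation}\label{eq:factor}
 |f(z)|\le|B_k(z_{(k)})|\qquad(k\ge1).
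\end{equation}

Choose $\tau_1<\tau_2<\cdots$ tending to $1$, with $\tau_k$ larger than all components of $\rho^{k,1},\ldots,\rho^{k,L_k}$, and set
\begin{equation}\label{eq:R}
 R^{k,j}=\bigl(\,\underbrace{\tau_k,\ldots,\tau_k}_{\text{blocks }1,\ldots,k-1},\
 \underbrace{\rho^{k,j}}_{\text{block }k},\ 0,0,\ldots\bigr),
 \qquad 1\le j\le L_k.
\end{equation}
Let $j_k(\zeta)$ be the least $j$ that minimizes $|B_k(\rho^{k,j}\zeta_{(k)})|$. This is a Borel function of $\zeta$. Define
\[
 r^{(s)}(\zeta)=R^{s,j_s(\zeta)}.
\]
Every vector \eqref{eq:R} has non-increasing components, which gives (1). A coordinate of $r^{(s)}(\zeta)$ in block $k$ equals $0$ for $s<k$, is less than $\tau_k$ for $s=k$, and equals $\tau_s$ for $s>k$, which gives (2). Finally, Lemma~\ref{lem:order} and \eqref{eq:factor} show that $|f(r^{(s)}(\zeta)\zeta)|<2^{1-s}$ outside a set of measure less than $2^{-s}$. Almost every $\zeta$ lies in only finitely many of these sets, which gives (3).
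\end{proof}

\begin{remark}
The examples in \cite{AOS,SLZ} have no zeros. The same blocks and radii also give a zero-free example with nonzero boundary values, namely
\[
 \tilde f(z)=\exp\Bigl(-\sum_{k\ge1}k\bigl(1-B_k(z_{(k)})\bigr)\Bigr).
\]
Indeed, $1-b(w)=\varepsilon(1+w)/(1-aw)$ gives $|1-B_k(z_{(k)})|\le2^{1-k}/(1-\|z\|_\infty)$, so the series converges locally uniformly on $c_0\cap\D^\infty$. It also converges almost everywhere on $\T^\infty$, because $\|1-B_k\|_2^2=2^{1-k}$. Its terms have nonnegative real parts. Thus $|\tilde f|\le1$, and by dominated convergence in \eqref{eq:poisson} the same formula gives $\tilde f^*$, which is therefore nonzero almost everywhere. In place of \eqref{eq:factor} one uses $|\tilde f(z)|\le\exp\bigl(-k(1-|B_k(z_{(k)})|)\bigr)$.
\end{remark}

\section{Question 3: approaches fixed in advance}

\subsection{A counterexample along a fixed sequence}

The vectors \eqref{eq:R} do not depend on the boundary point. Listing them gives Theorem~3.2 of \cite{SLZ}.

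\begin{theorem}\label{thm:q3}
Let $f$ be the function constructed for Theorem~\ref{thm:q2}. There is a fixed sequence of vectors $R^{(s)}\in c_0\cap[0,1)^\infty$ such that
\begin{enumerate}[label=\rm(\arabic*)]
\item $R^{(s)}_1\ge R^{(s)}_2\ge\cdots$ for all $s$;
\item $\lim_sR^{(s)}_n=1$ for all $n$;
\item $\liminf_s|f(R^{(s)}\zeta)|=0$, and hence $f(R^{(s)}\zeta)\not\to f^*(\zeta)$, for almost every $\zeta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the sequence $R^{1,1},\ldots,R^{1,L_1},R^{2,1},\ldots,R^{2,L_2},\ldots$. We have already noted (1). A fixed coordinate of $R^{k,j}$ equals $\tau_k$ for all large $k$, which gives (2). For every $\zeta$, the vectors $r^{(k)}(\zeta)=R^{k,j_k(\zeta)}$ form a subsequence, so (3) follows from Theorem~\ref{thm:q2}.
\end{proof}

\subsection{Fixed sequences with increasing coordinates}

The sequence in Theorem~\ref{thm:q3} cannot be made non-decreasing in $s$ in every coordinate. This follows from the convergence theorem of \cite[Section~3.2]{SLZ}, which we now prove in the generality given there. Nothing above depends on this subsection.

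Let $\Gamma$ be a compact abelian group with normalized Haar measure $dx$. For a probability measure $\mu$ on $\Gamma$, write $(g*\mu)(x)=\int g(xy^{-1})\,d\mu(y)$, and let $\check\mu$ be the reflected measure, so that $(g*\check\mu)(x)=\int g(xy)\,d\mu(y)$.

\begin{theorem}\label{thm:max}
Let $\lambda_s,\kappa_s$ be probability measures on $\Gamma$ with $\lambda_s=\lambda_{s+1}*\kappa_s$ for $s\ge1$, and put $T_sg=g*\lambda_s*\check\lambda_s$. Let $1<p<\infty$, $p'=p/(p-1)$, and $g\in L^p(\Gamma)$. Then
\[
 \Bigl\|\sup_s|T_sg|\Bigr\|_p\le p'\|g\|_p.
\]
If $\lambda_s*\check\lambda_s$ tends weak-$*$ to the unit mass at the identity, then $T_sg\to g$ almost everywhere and in $L^p$.
\end{theorem}

\begin{proof}
For $u,v\ge0$, put $V(u,v)=v^p-p'uv^{p-1}$. The derivative $\partial_vV=pv^{p-1}(1-u/v)$ is negative for $0<v<u$, and is positive and increasing for $v>u$. So $v\mapsto V(u,\max\{u,v\})$ is a convex minorant of $V(u,\cdot)$. By Jensen's inequality,
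\begin{equation}\label{eq:jensen}
 V\Bigl(u,\max\Bigl\{u,\int h\,d\mu\Bigr\}\Bigr)\le\int V(u,h)\,d\mu
\end{equation}
for every probability measure $\mu$ and every bounded measurable $h\ge0$.

By positivity and monotone convergence, it suffices to estimate $\max_{s\le N}T_sg$ for a fixed $N$ and a bounded Borel function $g\ge0$. Redefine $\kappa_N=\lambda_N$, so that $\lambda_s=\kappa_s*\cdots*\kappa_N$ for $s\le N$. Define
\[
 g_{N+1}=g,\quad g_s=g_{s+1}*\kappa_s,\qquad
 h_1=g_1,\quad h_{s+1}=\max\{g_{s+1},\,h_s*\check\kappa_s\}
 \qquad(1\le s\le N).
\]
Then $h_{N+1}\ge g_s*\check\kappa_s*\cdots*\check\kappa_N=T_sg$ for all $s\le N$. We apply \eqref{eq:jensen}, then translation invariance, and then the fact that $V$ is affine in its first variable:
\begin{align*}
 \int V(g_{s+1},h_{s+1})\,dx
 &\le\iint V\bigl(g_{s+1}(x),h_s(xy)\bigr)\,d\kappa_s(y)\,dx\\
 &=\iint V\bigl(g_{s+1}(xy^{-1}),h_s(x)\bigr)\,d\kappa_s(y)\,dx
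 =\int V(g_s,h_s)\,dx.
\end{align*}
Since $V(g_1,h_1)=(1-p')g_1^p\le0$, it follows that $\int V(g,h_{N+1})\,dx\le0$. Together with H\"older's inequality this gives
\[
 \|h_{N+1}\|_p^p\le p'\int g\,h_{N+1}^{p-1}\,dx\le p'\|g\|_p\|h_{N+1}\|_p^{p-1},
\]
which proves the maximal inequality.

Under the weak-$*$ hypothesis, $T_s\phi\to\phi$ uniformly for each trigonometric polynomial $\phi$. For any $g\in L^p(\Gamma)$ we therefore have
\[
 \Bigl\|\limsup_s|T_sg-g|\Bigr\|_p\le(p'+1)\|g-\phi\|_p.
\]
Letting $\phi\to g$ in $L^p$ gives almost-everywhere convergence. Dominated convergence then gives convergence in $L^p$.
\end{proof}

For $r\in[0,1]^\infty$, let $\nu_r$ be the product of the Poisson measures with parameters $r_n$, the parameter $1$ standing for the unit mass at $1$. Its Fourier coefficients are $\widehat{\nu_r}(\gamma)=\prod_nr_n^{|\gamma_n|}$, so $\check\nu_r=\nu_r$ and $\nu_r*\nu_{r'}=\nu_{rr'}$. Write $P_rg=g*\nu_r$.

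\begin{corollary}
Let $r^{(s)}\in[0,1]^\infty$ be fixed vectors such that, for each $n$, the sequence $(r^{(s)}_n)_s$ is non-decreasing and tends to $1$.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $1<p<\infty$ and $g\in L^p(\T^\infty)$, then $\|\sup_s|P_{r^{(s)}}g|\|_p\le\frac{p}{p-1}\|g\|_p$, and $P_{r^{(s)}}g\to g$ almost everywhere and in $L^p$.
\item If $1<p\le\infty$, $f\in H^p(\T^\infty)$, and all $r^{(s)}$ lie in $X_p\cap\D^\infty$, then $f(r^{(s)}\zeta)\to f^*(\zeta)$ for almost every $\zeta$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), use Theorem~\ref{thm:max} with $\lambda_s=\nu_{\sqrt{r^{(s)}}}$ and $\kappa_s=\nu_{\sqrt{r^{(s)}/r^{(s+1)}}}$, reading $0/0$ as $0$. Then $\lambda_s*\check\lambda_s=\nu_{r^{(s)}}$. Each Fourier coefficient of this measure tends to $1$, so the weak-$*$ hypothesis holds.

For (2), note that $f(r\zeta)=P_rf^*(\zeta)$ for finitely supported $r$, by \eqref{eq:poisson}. The identity holds almost everywhere for any radius vector $r\in X_p\cap\D^\infty$, because along the truncations of $r$ the left side converges pointwise and the right side converges in $L^1$. Now apply (1) to $f^*$ with exponent $\min\{p,2\}$.
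\end{proof}

\end{document}
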